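\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}

\title[Invariant subsets for power series spaces]{Invariant subsets for power series spaces and other non-normable Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a sufficient condition for a Fr\'echet space to support an operator without non-trivial invariant subset. It contains the criterion of Menet and does not require a Schauder basis. We prove that it is also necessary for power series spaces of finite type: $\Lambda_r(\alpha)$, $r<\infty$, supports such an operator if and only if $\alpha$ is not a finite union of lacunary sequences. In particular, this solves a problem of Menet. In infinite type, the same characterization holds among topologizable operators. We also show that every power series space supports an operator without non-trivial invariant subspace, so that the invariant subspace and invariant subset problems have different answers on some nuclear Fr\'echet spaces.
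\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(X,(p_k)_k)$ denotes a Fr\'echet space together with a non-decreasing sequence of seminorms defining its topology, $X'$ is its dual and $L(X)$ is the algebra of its continuous operators. An operator $T$ is \emph{topologizable} if for every $k$ there is $k'$ such that each power of $T$ is bounded from $(X,p_{k'})$ to $(X,p_k)$. The scalars are complex, although the constructions of Sections~\ref{SecNo} and~\ref{SecProof} also work over $\mathbb R$. We use the terminology of \cite{Menet1}.

\begin{definition}
A \emph{non-trivial invariant subspace} (resp.\ \emph{subset}) of $T\in L(X)$ is a closed subspace (resp.\ a non-empty closed set) $F\ne\{0\},X$ with $TF\subset F$. The space $X$ satisfies the \emph{Invariant Subspace} (resp.\ \emph{Subset}) \emph{Property} when all its operators have one.
\end{definition}

The first Banach spaces failing the Invariant Subspace Property are due to Enflo~\cite{Enflo} and Read~\cite{Read1}, and Read~\cite{Read3} proved that $\ell_1$ fails the Invariant Subset Property. Very recently, Hilbert space was shown to fail the first property by Claude (Anthropic), see \cite{Expo}, and the second one by Badea, Calderaro, Noor and Reis~\cite{BCNR}.

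Among non-normable spaces, Atzmon~\cite{Atzmon} found a nuclear space failing the Invariant Subspace Property. Goli\'nski~\cite{Gol1} obtained the same conclusion for $H(\D)$, $H(\C)$, $s$ and other K\"othe spaces, and then showed that $s$ fails the Invariant Subset Property~\cite{Gol2}. Menet \cite[Theorem~3.3]{Menet1} gave a general criterion for the failure of the Invariant Subset Property in spaces with a Schauder basis and a continuous norm. The later papers \cite{GP,Menet2} concern invariant subspaces in spaces without continuous norm.

Power series spaces are the natural test for such a criterion. Let $\alpha=(\alpha_n)_{n\ge1}$ be a non-decreasing sequence in $[0,\infty)$ tending to infinity, and let $r\in\mathbb R\cup\{\infty\}$. Then
\[
\Lambda_r(\alpha)=\Big\{x\in\C^{\mathbb N}:\ |x|_t:=\Big(\sum_{n\ge1}|x_n|^2e^{2t\alpha_n}\Big)^{1/2}<\infty\ \text{ for all } t<r\Big\}
\]
is said to be of finite type if $r<\infty$ and of infinite type otherwise. Menet deduced from his criterion that $\Lambda_\infty(\alpha)$ fails the Invariant Subset Property when $\sup_n(\alpha_{n+1}-\alpha_n)<\infty$, and asked whether the same is true in finite type \cite[Corollary~3.11 and Problem~1]{Menet1}.

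We extend his criterion (Theorem~\ref{criterion}) and show that the extension is exact in finite type. Call $\alpha$ \emph{thin} if there is $d\ge1$ such that $\alpha_{n+d}\ge2\alpha_n$ for all $n$. This means that $\alpha$ is a finite union of lacunary sequences.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item For $r<\infty$, the space $\Lambda_r(\alpha)$ satisfies the Invariant Subset Property if and only if $\alpha$ is thin.
\item The space $\Lambda_\infty(\alpha)$ supports a topologizable operator without non-trivial invariant subset if and only if $\alpha$ is not thin. It satisfies the Invariant Subset Property if $\alpha_{n+d}/\alpha_n\to\infty$ for some $d$.
\item No power series space satisfies the Invariant Subspace Property.
\end{enumerate}
\end{theorem}

A sequence with bounded increments is not thin, so Menet's problem has a positive answer. On the other hand, the closed span of $\{z^{2^n}:n\ge1\}$ in $H(\D)$ is isomorphic to $\Lambda_0((2^n)_n)$. It therefore satisfies the Invariant Subset Property but not the Invariant Subspace Property. We know of no earlier infinite-dimensional Fr\'echet space separating the two properties. Theorem~\ref{main} leaves one case open, that of non-topologizable operators on spaces such as $\Lambda_\infty((2^n)_n)$.

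Section~\ref{SecYes} produces invariant subsets when $\alpha$ is thin. In Section~\ref{SecNo} we state the existence results and derive their consequences; the constructions are carried out in Section~\ref{SecProof}. Theorem~\ref{main} is the combination of Theorem~\ref{thin}, Corollary~\ref{power} and Theorem~\ref{subspace}. The open case is discussed in Section~\ref{SecRem}.

\section{Power series spaces satisfying the Invariant Subset Property}\label{SecYes}

\begin{theorem}\label{thin}
Let $\alpha$ be thin, $X=\Lambda_r(\alpha)$ and $T\in L(X)$. Assume that one of the following conditions holds:
\begin{enumerate}[\upshape(i)]
\item $r<\infty$;
\item $r=\infty$ and $T$ is topologizable;
\item $r=\infty$ and $\alpha_{n+d}/\alpha_n\to\infty$ for some $d$.
\end{enumerate}
Then $T$ has a non-trivial invariant subspace, or all its orbits tend to $0$, or $p(T^cx)\to\infty$ as $c\to\infty$ for some $x\in X$ and some continuous norm $p$. In each case $T$ has a non-trivial invariant subset.
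\end{theorem}

The last assertion is clear, since in each case some non-zero vector has a non-dense orbit. We prove the first one by contradiction. \emph{In the rest of this section, $T$ satisfies the assumptions of the theorem and none of its three alternatives.} We will see that some large powers of $T$ have small minors and that the spectrum of $T$ is a single point. These two facts will force that point to be an eigenvalue of $T$ or of its transpose $T'$.

After a diagonal isomorphism and a change of finitely many $\alpha_n$, we may assume that $r\in\{0,\infty\}$ and $\alpha_1\ge1$. Fix $d$ with $\alpha_{n+d}\ge2\alpha_n$ for all $n$; in case (iii), take it so large that also $\alpha_{n+d}/\alpha_n\to\infty$. Then
\begin{equation}\label{sum}
\alpha_1+\dots+\alpha_m\le2d\alpha_m\qquad\text{and}\qquad m\le d(1+\log_2\alpha_m).
\end{equation}
For $t\in\mathbb R$, let $H_t$ be the Hilbert space of sequences with $|x|_t<\infty$. Let $(e_n)$ be the unit vectors and $P_m$ the projection onto the first $m$ coordinates ($P_m=0$ if $m\le0$). For $s<t$, the inclusion $H_t\subset H_s$ is Hilbert--Schmidt by \eqref{sum}, and
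\begin{equation}\label{proj}
|P_mx|_t\le e^{(t-s)\alpha_m}|x|_s,\qquad |x-P_mx|_s\le e^{-(t-s)\alpha_{m+1}}|x|_t .
\end{equation}
In order to treat both types together, we set
\[
(Y,A)=(X,T)\ \text{ if } r=\infty,\qquad (Y,A)=(X',T')\ \text{ if } r=0.
\]
In the second case $Y=\bigcup_{t>0}H_t$, and a subset of $Y$ is bounded exactly when it is bounded in some $H_t$ with $t>0$. Neither $T$ nor $T'$ has an eigenvalue, because $T$ has no non-trivial invariant subspace.

We identify operators with their matrices and write $U_m$ for the upper left $m\times m$ corner of a matrix $U$. Let $\Delta_{s,t}(U)$ be the sum of the squared moduli of all finite minors, including the empty one, of $F=(e^{t\alpha_i}U_{ij}e^{-s\alpha_j})_{i,j}$. By the Cauchy--Binet formula,
\[
\Delta_{s,t}(U)=\lim_m\det(I+F_mF_m^*).
\]
This quantity is non-increasing in $s$, and it equals $\Delta_{-t,-s}$ of the transpose of $U$. It is finite if $U:H_s\to H_t$ is Hilbert--Schmidt, and when it is finite we have $|Ux|_t\le\Delta_{s,t}(U)^{1/2}|x|_s$. Below, $C$ denotes a constant which may change from line to line and depends only on $T$, $\alpha$ and the indices of the norms involved.

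\subsection{Small powers}
M\"uller and Vr\v sovsk\'y \cite{MV} proved that a Banach space operator with $\sum_c\|T^c\|^{-1}<\infty$ has an orbit tending to infinity. The next lemma is an analogue for determinants.

\begin{lemma}\label{gauss}
For every $t<r$ there is $s\in(t,r)$ such that $\Delta_{s,t}(T^c)\le c^2$ for infinitely many $c$.
\end{lemma}
\begin{proof}
Suppose not. Then there are $c_0$, a non-decreasing sequence $(s_c)_{c\ge c_0}$ in $(t,r)$ tending to $r$, and an increasing sequence of integers $(m_c)_{c\ge c_0}$ such that the matrices
\[
F_{(c)}=\big(e^{t\alpha_i}(T^c)_{ij}e^{-s_c\alpha_j}\big)_{i,j\le m_c}
\]
satisfy $\det(I+F_{(c)}F_{(c)}^*)>c^2$. Put $\sigma_n=s_c$, where $c$ is the least index with $m_c\ge n$. Then $\sigma_n\to r$, and $\sigma_n\le s_c$ whenever $n\le m_c$.

Let $(\gamma_n)$ be independent standard complex Gaussian variables and $x=(\gamma_ne^{-\sigma_n\alpha_n})_n$. By \eqref{sum}, $\mathbb E|x|_u^2<\infty$ for all $u<r$, so $x\in X$ almost surely. For $c\ge c_0$ and $\gamma=(\gamma_n)_{n\le m_c}$ we have
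\[
|T^cx|_t\ge|P_{m_c}T^cx|_t=\|F_{(c)}W\gamma+v\|,
\]
where the last norm is Euclidean, $W$ is diagonal with entries at least $1$, and $v$ is independent of $\gamma$. Conditioning on $v$ and completing the square gives
\[
\mathbb E\exp(-|T^cx|_t^2)\le\det(I+F_{(c)}W^2F_{(c)}^*)^{-1}\le c^{-2}.
\]
Hence $\sum_c\exp(-|T^cx|_t^2)<\infty$ almost surely. Thus $|T^cx|_t\to\infty$ for some $x\in X$, which we have excluded.
\end{proof}

\subsection{The resolvent}
Given a sequence $(\omega_j)_{j\ge1}$ in $\C$ and $0<\eta\le1$, consider the compact set
\[
\Omega_\eta=\{z\in\C:\ |z|\le1/\eta\ \text{ and }\ |z-\omega_j|\ge\eta2^{-j}\text{ for all }j\}.
\]
A circle is \emph{good} if it lies in some $\Omega_\eta$. If $\lambda\in\C$, $\eta\le\rho/5$ and $|\lambda|+\rho\le1/\eta$, then $\Omega_\eta$ contains a circle with centre $\lambda$ and radius in $(\rho/2,\rho)$, since the forbidden radii have measure at most $2\eta$. When $r=\infty$ and $\alpha_{n+1}/\alpha_n\to\infty$, such radii are used in \cite[Section~6]{BB} to split off a part of an operator.

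\begin{lemma}\label{reg}
The sequence $(\omega_j)$ can be chosen so that, for all $0<\eta\le1$, $z\in\Omega_\eta$, $m\ge1$ and $x\in Y$,
\begin{gather}
|\det(z-A_m)|\ge(\eta2^{-Cm^2})^m,\label{det}\\
|x|_\tau\le C\eta^{-C}\Big(|x|_t+\sum_{i=0}^{D}|A^i(z-A)x|_{2\tau}\Big).\label{ell}
\end{gather}
If $r=0$, then \eqref{ell} holds for all $0<t<\tau\le\tau_0$, where $\tau_0>0$ and $D$ are fixed. If $r=\infty$, it holds for all $t\ge t_0$ and $\tau>0$, where $t_0>0$ is fixed and $D$ depends on $\tau$.
\end{lemma}
\begin{proof}
Let $B\ge1$ and fix $2B$ distinct monomials, of degree at most $D$ say. For each $n$, some non-zero combination $q_n$ of these monomials is such that the entries $(n,j)$ of $q_n(A)$ vanish for $|j-n|<B$, since this imposes at most $2B-1$ linear conditions. Normalize $q_n$ so that its largest coefficient has modulus $1$.

Suppose that the $2B$ corresponding powers of $A$ are bounded from $H_s$ to $H_\kappa$ and from $H_\gamma$ to $H_0$, where $s,\gamma\ge0$. Only $P_{n-B}x$ and $x-P_{n+B-1}x$ contribute to $(q_n(A)x)_n$. So \eqref{proj} gives, for $t>\gamma$,
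\[
|(q_n(A)x)_n|\le C\big(e^{-\kappa\alpha_n+s\alpha_{n-B}}+e^{-(t-\gamma)\alpha_{n+B}}\big)|x|_t,
\]
the first term being absent if $n\le B$. We choose the parameters so as to obtain
\begin{equation}\label{alg}
|(q_n(A)x)_n|\le Ce^{-2\sigma\alpha_n}|x|_t\qquad(n\ge1,\ x\in Y).
\end{equation}

If $r=0$, Lemma~\ref{gauss} gives $\kappa>0$ such that infinitely many powers of $A$ are bounded from $H_1$ to $H_\kappa$. By continuity, every power of $A$ is bounded from $H_\gamma$ to $H_0$ for every $\gamma>0$. Take $B$ with $\alpha_{n+B}\ge\max\{4,2/\kappa\}\alpha_n$ for all $n$, and take $s=1$ and $\gamma=t/2$. Then a single family $(q_n)$ satisfies \eqref{alg} with $\sigma=t$, for all $0<t\le\tau_0:=\kappa/4$.

If $r=\infty$, let $\sigma\ge1$ be an integer and $\kappa=3\sigma$. In case (ii), choose $\gamma$ and $s$ valid for all powers of $A$, and then $B$ with $\alpha_{n+B}\ge\max\{s,2\sigma\}\alpha_n$ for all $n$. In case (iii), take $B=d$ and choose $\gamma$ and $s$ valid for $A,\dots,A^{2d}$; the same inequality then holds for all large $n$. In both cases $\gamma$ does not depend on $\sigma$. So for each $\sigma$ we get a family satisfying \eqref{alg} with $t=t_0:=\gamma+1$.

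We now have countably many families of polynomials, to which we add the family $(\det(z-A_m))_m$. Assign to them disjoint infinite arithmetic progressions in $\mathbb N$, list the zeros of each family in order along its progression, and fill any unused places with $0$. This defines $(\omega_j)$. The zeros of $\det(z-A_m)$ have indices at most $Cm^2$, which gives \eqref{det}. The zeros of $q_n$ have indices at most $Cn$. By the normalization of $q_n$, we get for $z\in\Omega_\eta$
\[
|q_n(z)|\ge\prod_{\omega}\frac{|z-\omega|}{1+|\omega|}\ge\prod_{\omega}\frac{|z-\omega|}{2/\eta+|z-\omega|}\ge\Big(\frac{\eta^22^{-Cn}}{3}\Big)^D,
\]
where $\omega$ runs over the zeros of $q_n$, counted with multiplicity.

Finally, $q_n(z)-q_n(A)=\tilde q(A)(z-A)$ for a polynomial $\tilde q$ of degree less than $D$ with coefficients bounded by $D\eta^{-D}$. So \eqref{alg} yields
\[
|x_n|\le C^n\eta^{-C}e^{-2\sigma\alpha_n}\Big(|x|_t+\sum_{i=0}^D|A^i(z-A)x|_{2\sigma}\Big).
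\]
By \eqref{sum}, $|x|_{3\sigma/2}$ is at most $C\eta^{-C}$ times the last bracket. If $r=\infty$, this proves \eqref{ell}, because \eqref{alg} for $\sigma=\lceil\tau\rceil$ implies \eqref{alg} for $\sigma=\tau$. If $r=0$, we apply this bound successively with $t,\frac32t,(\frac32)^2t,\dots$, as long as these numbers do not exceed $\tau$.
\end{proof}

\begin{lemma}\label{spec}
There is $\lambda$ with $|\lambda|=1$ such that $R(z)=(z-T)^{-1}$ exists in $L(X)$ for all $z\ne\lambda$ and
\[
R(z)x=\sum_{j\ge0}(z-\lambda)^{-j-1}(T-\lambda)^jx\qquad(x\in X).
\]
Moreover, $R$ is defined and equicontinuous on each $\Omega_\eta$.
\end{lemma}
\begin{proof}
We first claim that a sequence $(x^{(j)})$ in $Y$ is bounded as soon as the vectors $y^{(j)}=(z_j-A)x^{(j)}$ form a bounded sequence, for some $z_j\in\Omega_\eta$. If $r=\infty$, let $t=t_0$ and let $\tau>t$ be arbitrary. If $r=0$, take $\tau\le\tau_0$ such that the vectors $A^iy^{(j)}$, $i\le D$, are bounded in $H_{2\tau}$. Each $x^{(j)}$ then lies in $H_\tau$ by \eqref{ell}, and we put $t=\tau/2$.

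By \eqref{ell}, it is enough to bound $|x^{(j)}|_t$. Suppose that these numbers tend to infinity along a subsequence. Along it, $x^{(j)}/|x^{(j)}|_t$ is bounded in $H_\tau$. By compactness, a further subsequence converges in $H_t$ (and in $X$ if $r=\infty$) to some $x\in Y\setminus\{0\}$, while $z_j\to z$. Then $Ax=zx$, which is impossible. The claim follows.

Let $z\in\Omega_\eta$. The operator $z-T$ is injective with dense range. If $r=\infty$, the claim shows that its inverse is continuous on the range, which is therefore closed. If $r=0$, we use the fact that an operator between Fr\'echet spaces is onto when bounded sets have bounded preimages under its transpose \cite[26.1]{Meise}. In both cases $R(z)\in L(X)$. By the claim, $\{R(z)x:z\in\Omega_\eta\}$ is weakly bounded for each $x$, so $R$ is equicontinuous on $\Omega_\eta$. By the resolvent identity, $z\mapsto R(z)x$ is continuous there.

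For a good circle $\Gamma$ and $w\notin\Gamma$, we can thus define operators commuting with $T$ by
\[
E_\Gamma x=\frac1{2\pi i}\int_\Gamma R(z)x\,dz,\qquad R_\Gamma(w)x=\frac1{2\pi i}\int_\Gamma\frac{R(z)x}{z-w}\,dz.
\]
Since $(w-T)R(z)=I+(w-z)R(z)$, the product $(w-T)R_\Gamma(w)$ equals $I-E_\Gamma$ for $w$ inside $\Gamma$ and $-E_\Gamma$ for $w$ outside. The resolvent identity gives $E_{\Gamma}E_{\Gamma'}=E_{\Gamma'}$ when $\Gamma'$ is a good circle inside $\Gamma$.

Next, $R$ cannot be defined and pointwise holomorphic on a disc $\{|z|<\rho\}$ with $\rho>1$. Indeed, the Taylor coefficients $-T^{-c}x$ of $R(z)x$ would then tend to $0$ geometrically. But Lemma~\ref{gauss} gives $t<s<r$ such that $|x|_t\le c|T^{-c}x|_s$ for infinitely many $c$, and this would force $x=0$ for every $x\in X$.

If $E_\Gamma=0$, then $R=R_\Gamma$ is holomorphic inside $\Gamma$. Hence there is a point $\lambda$ such that $E_\Gamma\ne0$ for every good circle $\Gamma$ centred at $\lambda$. For such a circle, the closed invariant subspace $\ker(I-E_\Gamma)$ contains the range of $E_{\Gamma'}$ for a smaller one $\Gamma'$. So $E_\Gamma=I$, and $R=-R_\Gamma$ outside $\Gamma$. Thus $R(z)x$ is holomorphic on $\C\setminus\{\lambda\}$ and vanishes at infinity, and the identity $(z-T)R(z)x=x$ determines its Laurent series.

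The previous paragraph shows that $|\lambda|\le1$. If $|\lambda|<1$, then $T^cx=\frac1{2\pi i}\int_\Gamma z^cR(z)x\,dz$ tends to $0$ for every $x$, which we have excluded.
\end{proof}

\subsection{Growth near the spectrum}
Let $\varphi(z)=(z-A)^{-1}e_1$ for $z\ne\lambda$. We fix $b>0$ and $\tau=(4d+3)b$ such that
\begin{gather}
\Delta_{b,0}(A)<\infty,\qquad \Delta_{b,0}(A^c)\le c^2\ \text{ for infinitely many }c,\label{goodc}\\
|\varphi(z)|_\tau\le C\eta^{-C}(1+|\varphi(z)|_b)\qquad(z\in\Omega_\eta).\label{ell2}
\end{gather}
If $r=\infty$, any large $b$ works, by Lemmas~\ref{gauss} and~\ref{reg}. If $r=0$, then \eqref{goodc} holds for every $b>0$, by Lemma~\ref{gauss} with $t=-b$ and transposition. It then suffices to take $b$ so small that $\tau\le\tau_0$ and $A^ie_1\in H_{2\tau}$ for $i\le D$.

The next lemma is a converse of \eqref{ell2} which gains a square root. It rests on the first inequality in \eqref{sum}. Put $L_0=2+\tau\alpha_1$.

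\begin{lemma}\label{half}
For every $L\ge L_0$ there is an integer $1\le m\le C\log L$ with the following property. If $\Delta_{b,0}(U)<\infty$, $|\zeta|\le2$, $|\xi|_\tau\le e^L$ and $(\zeta-U)\xi=e_1$, then
\[
|\xi|_b\le1+\frac{9^m\Delta_{b,0}(U)\,e^{L/2}}{|\det(\zeta-U_m)|}.
\]
\end{lemma}
\begin{proof}
Define $m$ by $\alpha_m\le L/(\tau-b)<\alpha_{m+1}$, and write $\Delta=\Delta_{b,0}(U)$. Then $m\le C\log L$ by \eqref{sum}, and $|\xi-P_m\xi|_b\le1$ by \eqref{proj}. Therefore
\[
|(\zeta-U_m)P_m\xi|_b=|e_1+P_mU(\xi-P_m\xi)|_b\le2\Delta^{1/2}e^{b\alpha_m}.
\]
By \eqref{sum}, every minor of $V=(e^{b\alpha_i}U_{ij}e^{-b\alpha_j})_{i,j\le m}$ has modulus at most $\Delta^{1/2}e^{2db\alpha_m}$. Expanding in powers of $\zeta$, we see that every cofactor of $\zeta-V$ is bounded by $(1+|\zeta|)^m\le3^m$ times this number. By Cramer's rule, the norm of $(\zeta-U_m)^{-1}$ for $|\cdot|_b$ is at most $m3^m\Delta^{1/2}e^{2db\alpha_m}/|\det(\zeta-U_m)|$. It remains to note that $2m3^m\le9^m$ and $(2d+1)b\alpha_m\le L/2$.
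\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thin}]
For $u\ge1$, let $\Gamma_u\subset\Omega_{e^{-u}/5}$ be a circle with centre $\lambda$ and radius in $(e^{-u}/2,e^{-u})$. By equicontinuity and \eqref{ell}, $\varphi$ is bounded in $H_\tau$ on $\Gamma_u$. Its coordinates are holomorphic on $\C\setminus\{\lambda\}$ and vanish at infinity, so the same bound holds outside $\Gamma_u$. Hence $\varphi$ is holomorphic with values in $H_\tau$, and
\[
G(u)=\max\Big\{L_0,\ \log\sup_{|z-\lambda|\ge e^{-u}}|\varphi(z)|_\tau\Big\}
\]
is finite. It is convex by the three circles theorem.

\emph{A rough bound.} Let $z\in\Gamma_u$ be such that $L:=\log|\varphi(z)|_\tau\ge L_0$. Lemma~\ref{half} with $U=A$, together with \eqref{det} and \eqref{ell2}, gives
\[
L\le L/2+C(u\log L+\log^3L).
\]
It follows that $G(u)\le Cu^2$. By convexity,
\begin{equation}\label{slope}
G(u+5)-G(u)\le\frac5u\big(G(2u)-G(u)\big)\le Cu\qquad(u\ge5).
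\end{equation}

\emph{The bound given by a small power.} Let $c\ge e^7$ satisfy \eqref{goodc}, and put $u=\log c-2$, $L=G(u+5)$ and $\mu=\lambda^c$. Let $\Gamma$ be the circle $|z-\lambda|=1/(10c)$. On and inside $\Gamma$ we have $|z^c-\mu|\le e^{1/10}-1<1/8$. For $|\zeta-\mu|\ge1/4$, set
\[
\xi(\zeta)=\frac1{2\pi i}\int_\Gamma\frac{\varphi(z)}{\zeta-z^c}\,dz .
\]
Then $|\xi(\zeta)|_\tau\le e^L$. Since $(z^c-A^c)\varphi(z)$ is a polynomial in $z$,
\[
(\zeta-A^c)\xi(\zeta)=\frac1{2\pi i}\int_\Gamma\varphi(z)\,dz=e_1.
\]
Let $m$ be given by Lemma~\ref{half}; by the rough bound, $m\le C\log c$. Let $\zeta_1,\dots,\zeta_m$ be the eigenvalues of $(A^c)_m$. By Chebyshev's lower bound for monic polynomials on an interval, there is $\rho\in[\frac14,\frac12]$ with $\prod_j\big|\rho-|\zeta_j-\mu|\big|\ge16^{-m}$. On the circle $\Sigma=\{|\zeta-\mu|=\rho\}$ we thus have $|\det(\zeta-(A^c)_m)|\ge16^{-m}$, and Lemma~\ref{half} gives
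\[
|\xi(\zeta)|_b\le c^Ce^{L/2}\qquad(\zeta\in\Sigma).
\]

We now recover $\varphi$ from $\xi$. On the disc $|\zeta-\mu|\le1/2$, the principal branch $h(\zeta)=\lambda(\zeta/\mu)^{1/c}$ satisfies $|h(\zeta)-\lambda|\le2^{1/c}-1\le1/c$, and $h(z^c)=z$ for $z\in\Gamma$. Every $w\in\Gamma_u$ satisfies $|w-\lambda|\ge2/c$, so two applications of Cauchy's formula give
\[
\frac1{2\pi i}\int_\Sigma\frac{\xi(\zeta)}{w-h(\zeta)}\,d\zeta=\frac1{2\pi i}\int_\Gamma\frac{\varphi(z)}{w-z}\,dz=\varphi(w).
\]
Hence $|\varphi(w)|_b\le c^Ce^{L/2}$ on $\Gamma_u$. By \eqref{ell2} and the maximum principle,
\[
G(u)\le\tfrac12G(u+5)+Cu .
\]

In view of \eqref{slope}, $G(u)\le Cu$ for arbitrarily large $u$. By Cauchy's estimates, the Laurent coefficients $(A-\lambda)^je_1$ of $\varphi$ vanish for large $j$. So $\lambda$ is an eigenvalue of $A$, a contradiction.
\end{proof}

\section{Fr\'echet spaces not satisfying the Invariant Subset Property}\label{SecNo}

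\subsection{Biorthogonal systems and chains}
For $y\in X'$ and a linear map $S$ on $X$, we put
\[
p_k^*(y)=\sup\{|y(x)|:p_k(x)\le1\},\qquad \|S\|_k=\sup\{p_k(Sx):p_{k+1}(x)\le1\}.
\]
We write $y\otimes u$ for the map $x\mapsto y(x)u$, so that $\|y\otimes u\|_k=p_{k+1}^*(y)p_k(u)$.

A biorthogonal system $(e_n,e_n^*)_{n\ge1}$ in $X\times X'$ is \emph{admissible} if the $e_n$ span a dense subspace, the $e_n^*$ separate points and $p_1^*(e_n^*)<\infty$ for all $n$. Such a system exists whenever $X$ is separable and infinite-dimensional and $p_1$ is a norm. Indeed, it suffices to apply Markushevich's biorthogonalization (see \cite[Section~1.f]{LT}) to a dense sequence in $X$ and a separating sequence in $(X,p_1)'$.

\begin{definition}
A \emph{chain} is a finite sequence $u_0,\dots,u_L$ of non-zero multiples of distinct vectors $e_n$. We denote by $u_i^*$ the multiple of the corresponding $e_n^*$ such that $u_i^*(u_i)=1$. The chain \emph{avoids} a set $I\subset\mathbb N$ if it uses no $e_n$ with $n\in I$. It is \emph{$(M,\varepsilon)$-slow} if
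\[
\Big\|\sum_{i=i_0}^{i_1}u_i^*\otimes u_{i+l}\Big\|_k\le\varepsilon\qquad\text{whenever } 1\le k,l\le M\text{ and }0\le i_0\le i_1\le L-l.
\]
\end{definition}

\subsection{Invariant Subset Property}

\begin{theorem}\label{criterion}
Let $(X,(p_k)_k)$ be a Fr\'echet space with an admissible system. Suppose that for every $M\ge1$ and $\varepsilon>0$ there is an $(M,\varepsilon)$-slow chain $u_0,\dots,u_L$, with $L\ge1$, which avoids $\{1,\dots,M\}$ and satisfies
\[
p_M(u_0)\le p_1(u_L).
\]
Then $X$ supports a topologizable operator without non-trivial invariant subset.
\end{theorem}

No restriction is placed on the length of the chains. We postpone the proof to Section~\ref{SecProof} and first check that Menet's criterion is a special case.

\begin{cor}[{\cite[Theorem~3.3]{Menet1}}]
Let $X$ have a Schauder basis $(e_n)$ with $p_1(e_n)>0$ for all $n$. Suppose that for all $\varepsilon>0$, $C,M,N\ge1$ and $K\ge J\ge2$ there is a chain $(u_i)$ with $JM$ terms, avoiding $\{1,\dots,N\}$, such that
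\begin{enumerate}
\item $p_{J-1}(u_i)\le\varepsilon$ for the first $M$ terms;
\item $p_1(u_i)\ge1/\varepsilon$ for the last $M$ terms;
\item $Cp_k(u_{i+l})\le p_{k+1}(u_i)$ for $1\le l\le M$ and $k<K$.
\end{enumerate}
Then $X$ does not satisfy the Invariant Subset Property.
\end{cor}
\begin{proof}
By the Banach--Steinhaus theorem, there are $C_k$ and $\sigma(k)\ge k$ such that $|e_n^*(x)|p_k(e_n)\le C_kp_{\sigma(k)}(x)$ for all $n$ and $x$. Let $k_1=\sigma(1)$, $k_{j+1}=\sigma(k_j+1)$ and $q_j=p_{k_j}$. The basis is an admissible system for $(X,(q_j)_j)$. Given $M$, apply the assumption with $\varepsilon=1$, $N=M$ and $J=K=k_M+1$. Then $q_M(u_0)\le1\le q_1(u_{JM-1})$ and
\[
q_{j+1}^*(u_i^*)\,q_j(u_{i+l})\le C_{k_j+1}/C\qquad(1\le j,l\le M).
\]
The length of the chain does not depend on $C$, so it is as slow as we wish when $C$ is large.
\end{proof}

The assumption of Theorem~\ref{criterion} only has to be checked on a complemented subspace.

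\begin{cor}\label{compl}
If $X$ satisfies the assumptions of Theorem~\ref{criterion}, then so does $X\oplus Z$ for every separable Fr\'echet space $Z$ with a continuous norm.
\end{cor}
\begin{proof}
Let $(q_k)$ be a non-decreasing sequence of norms defining the topology of $Z$. Use the norms $p_k(x)+q_k(z)$ and the union of the given system with an admissible system of $Z$ (a basis if $\dim Z<\infty$). The chains of $X$ keep their properties.
\end{proof}

The continuous norm cannot be omitted here, since $X\oplus\C^{\mathbb N}$ satisfies the Invariant Subspace Property \cite[Corollary~2.2]{Menet1}.

\begin{cor}\label{power}
If $\alpha$ is not thin, then $\Lambda_r(\alpha)$ satisfies the assumptions of Theorem~\ref{criterion} for every $r\in\mathbb R\cup\{\infty\}$.
\end{cor}
\begin{proof}
Use the unit vectors and $p_k=|\cdot|_{t_k}$, where $(t_k)$ increases strictly to $r$. Given $M$, let $\theta=\min_{k\le M}(t_{k+1}-t_k)$. Choose $L\ge1$ with $h:=(t_M-t_1)/L\le\theta/(3M)$, and $\eta>0$ with $(t_M-t_1)\eta\le\theta/3$. There are arbitrarily large $n$ with $\alpha_{n+L}\le(1+\eta)\alpha_n$, since otherwise $\alpha$ would be thin. For such an $n$, put
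\[
s_i=t_M-ih,\qquad u_i=e^{-s_i\alpha_{n+i}}e_{n+i}\qquad(0\le i\le L).
\]
Then $p_M(u_0)=1=p_1(u_L)$, and for $1\le k,l\le M$,
\begin{align*}
\log\|u_i^*\otimes u_{i+l}\|_k&=(t_k-t_{k+1}+lh)\alpha_{n+i}+(t_k-s_{i+l})(\alpha_{n+i+l}-\alpha_{n+i})\\
&\le-\tfrac23\theta\alpha_n+(t_M-t_1)\eta\alpha_n\le-\tfrac13\theta\alpha_n.
\end{align*}
The chain is thus $(M,Le^{-\theta\alpha_n/3})$-slow, and it remains to take $n$ large.
\end{proof}

\begin{example}
The Invariant Subset Property fails for $H(\D^N)\cong\Lambda_0((n^{1/N})_n)$. More generally, it fails for every $\Lambda_r(\alpha)$ with $\alpha_{n+1}/\alpha_n\to1$, nuclear or not. By Corollary~\ref{compl}, it also fails for $H(\D)\oplus Z$, where $Z$ is any separable Banach space. Such a sum need not have a Schauder basis.
\end{example}

For K\"othe spaces we can also remove the monotonicity assumptions of \cite[Corollary~3.7]{Menet1}.

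\begin{cor}
Let $X=\lambda^p(a)$, $1\le p<\infty$, or $X=c_0(a)$, where the K\"othe matrix $a=(a_{k,n})$ has positive entries. Suppose that $\limsup_na_{1,n}^{1/n}>0$ and that, for every $k$,
\[
\sup_n\frac{a_{k,n+1}}{a_{k,n}}<\infty\qquad\text{and}\qquad\lim_n\frac{a_{k,n}}{a_{k+1,n}}=0.
\]
Then $X$ does not satisfy the Invariant Subset Property.
\end{cor}
\begin{proof}
Choose $K>0$ with $\sup_nK^na_{1,n}=\infty$ and let $u_i=K^ie_{n+i}$. The norms in the definition of slowness are at most $\sup_{m\ge n}K^la_{k,m+l}/a_{k+1,m}$, which tends to $0$ as $n\to\infty$. Once $n$ is fixed, we have $p_1(u_L)\ge p_M(u_0)$ for some $L\ge1$.
\end{proof}

\subsection{Invariant Subspace Property}
Thinness is no obstruction for invariant subspaces. The next result, also proved in Section~\ref{SecProof}, removes all growth and nuclearity assumptions from the power series examples of Goli\'nski~\cite{Gol1}.

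\begin{theorem}\label{subspace}
Every power series space supports a topologizable operator without non-trivial invariant subspace.
\end{theorem}

\section{Proofs of Theorems~\ref{criterion} and~\ref{subspace}}\label{SecProof}

The idea of forcing a power of an operator to imitate a polynomial in it is due to Read~\cite{Read3}, and it was adapted to Fr\'echet spaces in \cite{Gol2,Menet1}. As in the Hilbert space construction of \cite{BCNR}, our operators are limits of nilpotent Jordan blocks. We also follow that paper in treating separately the cyclicity of all vectors, tested against functionals, and the approximation of polynomials by powers. The steps are assembled here by Baire's theorem.

Let $X$ have an admissible system. Let $\mathcal L$ be the set of all $T\in L(X)$ with $\|T^l\|_k<\infty$ for all $k,l\ge1$. Its elements are topologizable. We endow $\mathcal L$ with the metric $\sum_M2^{-M}\min\{1,\dist_M\}$, where
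\[
\dist_M(S,T)=\max_{1\le k,l\le M}\|S^l-T^l\|_k .
\]
This metric is complete. Indeed, if $(T_n)$ is a Cauchy sequence, then $T_n^l$ converges for every $\|\cdot\|_k$ to an operator $S_l$. Since $(T_n)$ is equicontinuous, $S_{l+1}=S_1S_l$, and so $S_l=S_1^l$.

Let $I\subset\mathbb N$ be finite and non-empty, let $(f_i)_{0\le i<\nu}$ be a basis of $\spn\{e_n:n\in I\}$ and let $(f_i^*)$ be the dual basis in $\spn\{e_n^*:n\in I\}$. The \emph{cell} with \emph{support} $I$ and \emph{basis} $(f_i)$ is the operator $J=\sum_{i+1<\nu}f_i^*\otimes f_{i+1}$. It belongs to $\mathcal L$, and
\begin{equation}\label{powers}
J^l=\sum_{i+l<\nu}f_i^*\otimes f_{i+l}\qquad(l\ge1).
\end{equation}
We work in the closure $\mathcal J$ of the set of cells in $\mathcal L$. The first lemma is immediate from \eqref{powers}.

\begin{lemma}[Padding]\label{pad}
If $n\notin I$, the cells with bases $(f_0,\dots,f_{\nu-1},\eta e_n)$ and $(\eta^{-1}e_n,f_0,\dots,f_{\nu-1})$ tend to $J$ as $\eta\to0$.
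\end{lemma}

For positive integers $a,b,N,\rho$, let
\begin{align*}
\mathcal B&=\{x\in X:\ p_{N+1}(x)\le\rho,\ |e_a^*(x)|\ge1\},\\
\mathcal B'&=\{y\in X':\ p_N^*(y)\le\rho,\ |y(e_b)|\ge1\}.
\end{align*}
We only consider parameters for which both sets are non-empty, and we put
\[
\mathcal U(a,b,N,\rho)=\Big\{T\in\mathcal J:\ \inf_{x\in\mathcal B,\,y\in\mathcal B'}\ \max_{1\le l\le m}|y(T^lx)|>0\ \text{ for some }m\Big\}.
\]
This set is open, because $|y(S^lx)-y(T^lx)|\le\rho^2\|S^l-T^l\|_N$ on $\mathcal B\times\mathcal B'$. After scaling, any non-zero $x\in X$ and $y\in X'$ belong to some $\mathcal B$ and $\mathcal B'$. By the Hahn--Banach theorem, an operator $T$ lying in all the sets $\mathcal U(a,b,N,\rho)$ therefore satisfies
\begin{equation}\label{cyclic}
\overline{\spn}\{T^lx:l\ge1\}=X\qquad\text{for every }x\ne0.
\end{equation}

With $a,b,N,\rho$ fixed, we say that a cell with basis $(f_i)_{i<\nu}$ has \emph{type} $(v,w)$ if
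\[
\inf_{x\in\mathcal B}\max_{i\le v}|f_i^*(x)|>0\qquad\text{and}\qquad\inf_{y\in\mathcal B'}\max_{i\ge w}|y(f_i)|>0.
\]
If its support contains $a$ and $b$, it has type $(\nu-1,0)$. By Lemma~\ref{pad}, such cells are dense in $\mathcal J$.

\begin{lemma}[Types]\label{type}
A cell $J$ of type $(v,w)$ with $v<w$ belongs to $\mathcal U(a,b,N,\rho)$.
\end{lemma}
\begin{proof}
The closures $K$ of $\{(f_i^*(x))_i:x\in\mathcal B\}$ and $K'$ of $\{(y(f_i))_i:y\in\mathcal B'\}$ are compact. Let $\xi\in K$ and $\xi'\in K'$. The first non-zero coordinate of $\xi$ has an index $i_0\le v$, and the last non-zero coordinate of $\xi'$ has an index $i_1\ge w$. For $l=i_1-i_0$ we get $\sum_i\xi_i\xi'_{i+l}=\xi_{i_0}\xi'_{i_1}\ne0$. So $\max_{1\le l<\nu}|\sum_i\xi_i\xi'_{i+l}|$ has a positive minimum on $K\times K'$, and we conclude by \eqref{powers}.
\end{proof}

The next two lemmas hold under the assumptions of Theorem~\ref{criterion}.

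\begin{lemma}[Chains]\label{chains}
Let $N,\nu\le M$, let $0<\varepsilon<1$ and let $I\subset\mathbb N$ be finite. Among the $(M,\varepsilon)$-slow chains avoiding $I$ there are
\begin{enumerate}[\upshape(a)]
\item a chain $w_0,\dots,w_L$ with $L\ge M$, $p_M(w_j)\le\varepsilon$ and $p_2^*(w_{L-j}^*)\le\varepsilon$ for $0\le j<M$;
\item a chain $g_0,\dots,g_{\nu-1}$ with $p_N(g_i)\le\varepsilon$ and $p_{N+1}^*(g_i^*)\le\varepsilon$ for $0\le i<\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $M'\ge M+2$ with $I\subset\{1,\dots,M'\}$. Let $u_0,\dots,u_{L'}$ be the chain given by the assumption for $(M',\varepsilon^2)$, scaled so that $p_{M'}(u_0)\le p_1(u_{L'})=1$. Slowness gives
\begin{equation}\label{single}
p_{k+1}^*(u_i^*)\,p_k(u_{i+l})\le\varepsilon^2\qquad(1\le k,l\le M').
\end{equation}
Since $p_{M+1}^*(u_0^*)\ge1$, we have $p_M(u_l)\le\varepsilon^2$ for $1\le l\le\min\{M',L'\}$. In particular $L'>M'$. By \eqref{single}, we also have $p_2^*(u_{L'-l}^*)\le\varepsilon^2$ for $1\le l\le M'$. So the chain $u_1,\dots,u_{L'-1}$ satisfies (a).

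Let $j$ be the least positive index with $p_N(u_j)\ge1$. Then $M'<j\le L'$. By the choice of $j$ and by \eqref{single}, the vectors $g_i=\varepsilon u_{j-\nu+i}$ satisfy (b).
\end{proof}

\begin{lemma}[Prescribing a power]\label{key}
Let $J$ be a cell with basis $(f_i)_{i<\nu}$, let $Q$ be a polynomial, and let $M,N\ge1$ and $\varepsilon>0$. There are $c>\nu$ and a cell $S$ with basis $(h_i)_{i<c+\nu}$ such that $\dist_M(S,J)\le\varepsilon$ and
\[
p_{N+1}^*(h_i^*-f_i^*)\le\varepsilon,\qquad p_N(h_{c+i}-Q(J)f_i)\le\varepsilon\qquad(0\le i<\nu).
\]
\end{lemma}
\begin{proof}
We may assume that $M\ge\max\{N,\nu\}$. Write $Q(z)=\sum_jq_jz^j$. Take a chain $(g_i)$ as in Lemma~\ref{chains}(b), with a parameter $\varepsilon_1$, which avoids the support of $J$. Put
\[
\tilde f_i=Q(J)f_i+g_i,\qquad \psi_i=f_i^*-\sum_{j=0}^iq_{i-j}g_j^*\qquad(0\le i<\nu).
\]
Then take a chain $(w_j)$ as in Lemma~\ref{chains}(a), with a parameter $\varepsilon_2$, which avoids the support of $J$ and the indices used by $(g_i)$. Let $c=\nu+L+1$ and let $S$ be the cell with basis
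\[
(h_i)=(f_0,\dots,f_{\nu-1},\,w_0,\dots,w_L,\,\tilde f_0,\dots,\tilde f_{\nu-1}).
\]
Its dual basis is $(\psi_0,\dots,\psi_{\nu-1},w_0^*,\dots,w_L^*,g_0^*,\dots,g_{\nu-1}^*)$. The last two inequalities of the statement thus hold if $\varepsilon_1\le\varepsilon/2$ is small enough.

Let $1\le l\le M$ and expand $S^l$ by \eqref{powers}. The terms with both indices in the first group of vectors, and those with both indices in the last group, add up respectively to
\[
J^l-\sum_{j<\nu}g_j^*\otimes J^lQ(J)f_j\qquad\text{and}\qquad\sum_{j<\nu}g_j^*\otimes J^lQ(J)f_j+\sum_{j+l<\nu}g_j^*\otimes g_{j+l}.
\]
No term links these two groups, because $l\le L$. Hence $S^l-J^l$ is the sum of
\[
\sum_{j+l<\nu}g_j^*\otimes g_{j+l}+\sum_{j+l\le L}w_j^*\otimes w_{j+l}
\]
and of at most $2\nu$ terms $\psi_i\otimes w_j$ or $w_{L-j}^*\otimes\tilde f_i$, with $i<\nu$ and $j<M$. Consequently
\[
\dist_M(S,J)\le\varepsilon_1+\varepsilon_2+2\nu\varepsilon_2\max_{i<\nu}\big(p_1^*(\psi_i)+p_M(\tilde f_i)\big).
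\]
As $\psi_i$ and $\tilde f_i$ were fixed before $\varepsilon_2$, this is at most $\varepsilon$ when $\varepsilon_2$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Fix $a,b,N,\rho$ and a cell $J$ whose support contains $a$ and $b$. Apply Lemma~\ref{key} with $Q=1$. For $x\in\mathcal B$, $y\in\mathcal B'$ and $i<\nu$, we have $|h_i^*(x)-f_i^*(x)|\le\rho\varepsilon$ and $|y(h_{c+i})-y(f_i)|\le\rho\varepsilon$. So $S$ has type $(\nu-1,c)$ when $\varepsilon$ is small. By Lemma~\ref{type}, the set $\mathcal U(a,b,N,\rho)$ is dense in $\mathcal J$.

For $N,m\ge1$ and a polynomial $Q$ with coefficients in $\mathbb Q+i\mathbb Q$ and $Q(0)=0$, consider the open set
\[
\mathcal V(Q,N,m)=\{T\in\mathcal J:\ \|T^c-Q(T)\|_N<1/m\ \text{ for some }c\ge1\}.
\]
Apply Lemma~\ref{key} to any cell $J$, with $M\ge\max\{N,\deg Q\}$. We have
\[
S^c=\sum_{i<\nu}h_i^*\otimes h_{c+i}\qquad\text{and}\qquad Q(J)=\sum_{i<\nu}f_i^*\otimes Q(J)f_i.
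\]
Hence both $\|S^c-Q(J)\|_N$ and $\|Q(S)-Q(J)\|_N$ tend to $0$ with $\varepsilon$. So $\mathcal V(Q,N,m)$ is dense as well.

By Baire's theorem, some $T\in\mathcal J$ lies in all these sets. Let $x\ne0$. The closure of the orbit of $x$ contains $Q(T)x$ for every $Q$ as above, so it equals $X$ by \eqref{cyclic}. Thus $T$ has no non-trivial invariant subset.
\end{proof}

When slow chains are not available, the type of a cell can still be improved, one unit at a time.

\begin{proof}[Proof of Theorem~\ref{subspace}]
Let $X=\Lambda_r(\alpha)$, with the unit vectors and $p_k=|\cdot|_{t_k}$, where $(t_k)$ increases strictly to $r$. By Baire's theorem and \eqref{cyclic}, it suffices to prove that each $\mathcal U(a,b,N,\rho)$ is dense in $\mathcal J$. Fix $M>N$ and a real number $s>t_M$.

\emph{Claim.} Let $J$ be a cell with basis $(f_i)_{i<n}$ and type $(v,w)$, where $v,w<n$. Suppose that some $\kappa>0$ satisfies
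\begin{equation}\label{window}
(n+1)\kappa>s-t_1,\qquad(n-v)\kappa>s-t_{N+1},\qquad(n-w)\kappa<s-t_N.
\end{equation}
Then there are cells $S$ of type $(v,w+1)$, with $n+1$ basis vectors, for which $\dist_M(S,J)$ is arbitrarily small.

To see this, take $m$ large and put $g=e^{-s\alpha_m}e_m$, $g^*=e^{s\alpha_m}e_m^*$ and $\delta=e^{-\kappa\alpha_m}$. Then $p_k^*(g^*)=1/p_k(g)=e^{(s-t_k)\alpha_m}$. Let $S$ be the cell with basis
\[
h_i=f_i\quad(i<n),\qquad h_n=g-\sum_{i<n}\delta^{n-i}f_i .
\]
The dual basis is given by $h_i^*=f_i^*+\delta^{n-i}g^*$ for $i<n$, and $h_n^*=g^*$. Substituting these expressions gives, after cancellation,
\[
S-J=f_{n-1}^*\otimes h_n+\delta\,g^*\otimes g-\delta^{n+1}g^*\otimes f_0 .
\]
For $k\le M$, the three terms tend to $0$ in the operator norm of $(X,p_k)$ as $m\to\infty$, because $s>t_M$ and by the first inequality in \eqref{window}. Since $J$ is bounded on $(X,p_k)$, it follows that $\dist_M(S,J)\to0$.

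By the second inequality in \eqref{window}, $h_i^*-f_i^*\to0$ uniformly on $\mathcal B$ for $i\le v$. This gives the first half of the required type. For the second half, let $\beta=\inf_{y\in\mathcal B'}\max_{i\ge w}|y(f_i)|>0$. From $g=\sum_{i\le n}\delta^{n-i}h_i$ we get
\[
y(f_w)=\delta^{w-n}y(g)-\sum_{i<w}\delta^{w-i}y(f_i)-\sum_{w<i\le n}\delta^{w-i}y(h_i).
\]
The first two terms on the right tend to $0$ uniformly on $\mathcal B'$, by the third inequality in \eqref{window}. For large $m$ and all $y\in\mathcal B'$, we therefore have
\[
\beta\le\max_{i\ge w}|y(f_i)|\le\beta/2+n\delta^{-n}\max_{i>w}|y(h_i)|.
\]
So $S$ has type $(v,w+1)$, and the claim is proved.

Now start from a cell with $\nu$ basis vectors whose support contains $a$ and $b$. Since $t_N<t_{N+1}$, we can choose a large integer $n_1$ and $\kappa>0$ with
\[
\frac{s-t_{N+1}}{n_1+1}<\kappa<\frac{s-t_N}{n_1+\nu},
\]
and then an integer $n_0$ with $n_0\kappa>s-t_1$. Using Lemma~\ref{pad}, add $n_0$ vectors at the beginning of the basis and $n_1$ at the end. We obtain an arbitrarily close cell with $n=n_0+\nu+n_1$ basis vectors and of type $(n_0+\nu-1,n_0)$, and \eqref{window} holds for it.

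These inequalities persist when $(n,v,w)$ is replaced by $(n+1,v,w+1)$. After $\nu$ applications of the claim we reach a cell of type $(n_0+\nu-1,n_0+\nu)$, as close as we wish to the initial one for $\dist_M$. It lies in $\mathcal U(a,b,N,\rho)$ by Lemma~\ref{type}. Since $M$ is arbitrary, this set is dense.
\end{proof}

\section{Further remarks on power series spaces of infinite type}\label{SecRem}

Conditions (ii) and (iii) of Theorem~\ref{thin} were used only in Lemma~\ref{reg}. There we needed, for every $\kappa$, sufficiently many powers of $T$ which are bounded both from some $H_s$ to $H_\kappa$ and from $H_\gamma$ to $H_0$, with $\gamma$ independent of $\kappa$. Lemma~\ref{gauss} supplies infinitely many powers with either property, but it does not say that they can be chosen to be the same. In finite type the second property is automatic. We have not been able to remove this difficulty in infinite type.

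\begin{problem}
Does $\Lambda_\infty(\alpha)$ satisfy the Invariant Subset Property for every thin sequence $\alpha$, and in particular for $\alpha_n=2^n$?
\end{problem}

By Theorem~\ref{thin}, a counterexample cannot be topologizable, so it cannot come from Theorem~\ref{criterion}.

\end{document}
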